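\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathbf{e}}

\title[Universality of the bi-Lipschitz classification]{Universality of the bi-Lipschitz classification of polynomial mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that classifying polynomial map germs up to bi-Lipschitz changes of coordinates in the source and the target is as hard as classifying all compact metric spaces up to bi-Lipschitz homeomorphism. This already happens in a one-parameter family of injective, finitely determined germs $(\C^{6},0)\to(\C^{26},0)$ whose images all have the same bi-Lipschitz type. On this family the equivalence is a universal $K_\sigma$ relation. We deduce that there is no complete system of Borel invariants, whether numerical or combinatorial, and that equivalent germs need not be equivalent by maps definable in any o-minimal structure.
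\end{abstract}
\maketitle

\begin{center}
\textbf{Introduction}
\end{center}

Regular projections were introduced by Mostowski \cite{Mo} in order to construct Lipschitz stratifications. The main consequence of his work, and of its real version due to Parusi\'nski \cite{Pa}, is that the Lipschitz geometry of sets is tame: a semialgebraic family of set germs contains only finitely many bi-Lipschitz types. The range of this theory among o-minimal structures is now known. Lipschitz stratifications exist in the polynomially bounded ones (Nguyen and Valette \cite{NV}, Halupczok and Yin \cite{HY}), and Oudrane \cite{Ou} proved that these are exactly the structures in which the regular projection theorem holds.

One would like a theory of the same kind for mappings, starting with the finite projections on which the theory for sets is built. Finiteness survives for bi-Lipschitz contact equivalence (\cite{BCFR}, \cite{RV}). It fails for right equivalence of functions, where Henry and Parusi\'nski \cite{HP} discovered continuous moduli. The problem then became to find the moduli and to classify germs by them. For functions this has been pursued in \cite{PT}, \cite{NRT}, \cite{CF}, \cite{MPT} and \cite{Ng}. For the right-left equivalence of mappings, which is the equivalence of Thom--Mather theory, see \cite{CNR}, the survey \cite{Ru}, and the recent work of Fernandes \cite{Fe} on finite plane-to-plane germs. Continuous moduli are no obstacle to a classification, as the analytic theory shows. So the basic question is whether polynomial map germs admit a complete system of bi-Lipschitz invariants at all.

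We show that for right-left equivalence they do not, and that the problem has the largest complexity it could have. For $n\geq 6$ and $p\geq 4n+2$ we construct polynomial germs $F_a:(\C^n,0)\to(\C^p,0)$, with $a$ in the unit circle, on which the equivalence is a universal $K_\sigma$ relation (Theorem~\ref{main}). By a theorem of Rosendal \cite{Ro}, one can therefore attach to every compact metric space, in a Borel way, one of the germs $F_a$, so that two spaces are bi-Lipschitz homeomorphic exactly when their germs are equivalent. In other respects the family is very simple. The germs are finitely determined and topologically equivalent to a linear inclusion, and their images all have the same Lipschitz geometry. In Section~\ref{applications} we deduce that the germs cannot be classified by numbers, by countable combinatorial data, or by the orbits of a Polish group. We also show that every $F_a$ is equivalent to continuum many $F_b$ to which it is not equivalent in any o-minimal structure. We make no claim about functions or about right equivalence.

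The idea of hiding a dynamical system in a polynomial map goes back to Thom \cite{Th} and Nakai \cite{Na}, who produced topological moduli using maps that are not finite. Our maps are injective, and the dynamical system is carried by pairs of points that the map almost identifies. It has almost closed orbits only at a sparse sequence of scales. At each of these scales the Lipschitz geometry records a new block of digits of the parameter, up to a bounded error.

\section{Notation, definitions, background}

\subsection{Notations}
\begin{itemize}
\item $\T$ is the unit circle of $\C$, and $\e(t)=\exp(2\pi\sqrt{-1}\,t)$.
\item $\|t\|$ is the distance from $t\in\R$ to $\Z$. We have $4\|t\|\leq|\e(t)-1|\leq 2\pi\|t\|$.
\item $|\cdot|$ is the Euclidean norm of a vector, or the operator norm of a matrix.
\item $R_a=\operatorname{diag}(a,a^{-1})$. For $a\in\T$ this matrix is in $SU(2)$.
\item $A\lesssim B$ and $A=O(B)$ mean that $|A|\leq CB$, and $A\asymp B$ means that $A\lesssim B\lesssim A$. The constant $C$ never depends on the points under consideration, and in particular not on the coordinate $r$ introduced below.
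\item When two points $x,x'$ are given, we write $\Delta f=f(x)-f(x')$.
\end{itemize}

\subsection{Bi-Lipschitz equivalence}
\begin{defi}
Two germs $F,F':(\C^n,0)\to(\C^p,0)$ are \emph{bi-Lipschitz equivalent}, written $F\sim F'$, if there are germs of bi-Lipschitz homeomorphisms $h$ of $(\C^n,0)$ and $\psi$ of $(\C^p,0)$ such that $\psi\circ F=F'\circ h$.
\end{defi}

This is also called bi-Lipschitz right-left equivalence, or bi-Lipschitz $\mathcal A$-equivalence. All o-minimal structures are taken on the real field, and $\C$ is identified with $\R^2$. We will use that definable functions are measurable, and that a bounded definable function of one variable has one-sided limits, which depend definably on parameters (see \cite{VD}).

\subsection{Borel reducibility}
Let $\mathcal E,\mathcal E'$ be equivalence relations on standard Borel spaces $Y,Y'$. We say that $\mathcal E$ is \emph{Borel reducible} to $\mathcal E'$ if there is a Borel map $f:Y\to Y'$ such that
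\[
y_1\,\mathcal E\,y_2\iff f(y_1)\,\mathcal E'\,f(y_2).
\]
A relation on a Polish space $Y$ is $K_\sigma$ if it is a countable union of compact subsets of $Y\times Y$. A $K_\sigma$ equivalence relation is \emph{universal} (or complete) if every $K_\sigma$ equivalence relation is Borel reducible to it.

\begin{thm}[Rosendal \cite{Ro}]\label{rosendal}
The relation $\sup_\nu|k_\nu-k'_\nu|<\infty$ on the compact space $\prod_{\nu\geq1}\{0,\dots,\nu-1\}$ is a universal $K_\sigma$ equivalence relation. This relation and bi-Lipschitz homeomorphism of compact metric spaces are Borel reducible to each other.
\end{thm}

\begin{thm}[Kechris and Louveau \cite{KL}]\label{KL}
Let $E_1$ be the relation of eventual equality between sequences of points of the Cantor set. This $K_\sigma$ relation is not Borel reducible to the orbit relation of any Borel action of a Polish group.
\end{thm}

\section{The universality theorem}

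Fix $n\geq6$ and $p\geq4n+2$.

\begin{thm}\label{main}
There is a polynomial map $\C\times\C^n\to\C^p$, $(a,x)\mapsto F_a(x)$, of degree at most $106$ in $x$ and with $F_a(0)=0$, that has the following properties.
\begin{itemize}
\item[(1)] For $a\in\T$ the map $F_a$ is injective, and it is an immersion outside the origin. Its germ is finitely determined and topologically equivalent to a linear inclusion.
\item[(2)] The set germs $(F_a(\C^n),0)$, $a\in\T$, are all ambient bi-Lipschitz equivalent.
\item[(3)] The relation $\{(a,b)\in\T^2:F_a\sim F_b\}$ is a universal $K_\sigma$ equivalence relation.
\end{itemize}
\end{thm}

Here is the plan of the proof. The source contains four sheets, so close together that a Lipschitz map has to treat them alike. In the target, the first two are almost glued by a map which moves a base point one step and rotates a fibre $\C^2$ by $R_a$. The other two are almost glued by a map which sends one particular base point back to the starting point. At distance $r$ from the origin these moves form a loop only when $1/r$ is close to a term of a sparse sequence $(N_\nu)$. The holonomy of the loop is $R_a^{N_\nu}$, and it can be read up to an error $O(1/N_\nu)$. The other scales impose no condition, because $SU(2)$ is simply connected.

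\subsection{Construction of the family}
Put $\omega=\e(\sqrt2)$.

\begin{lem}\label{dioph}
There are $\eta\in\T$ and integers $N_\nu$, with $N_1=10$ and $N_{\nu+1}\geq2N_\nu^6$, such that:
\begin{itemize}
\item[(1)] $|\omega^{N_\nu}-\eta|\leq2\pi N_\nu^{-6}$ for all $\nu$;
\item[(2)] $|\omega^k-\eta|\geq\frac14|k|^{-3/2}$ for every integer $k$ with $|k|\geq10$ which is not one of the $N_\nu$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\|k\sqrt2\|\geq1/(4|k|)$ for every integer $k\neq0$. The denominators $d=1,2,5,12,\dots$ of the convergents of $\sqrt2$ satisfy $\|d\sqrt2\|\leq1/d$, and each is at most three times the previous one. Given $N_\nu$, choose such a denominator $d_\nu\in[2N_\nu^6,6N_\nu^6]$ and put $N_{\nu+1}=N_\nu+d_\nu$. Then $N_\nu\sqrt2$ converges modulo $1$ to some $\beta$, and
\[
\|N_\nu\sqrt2-\beta\|\leq\sum_{i\geq\nu}1/d_i\leq N_\nu^{-6}.
\]
This gives (1) with $\eta=\e(\beta)$.

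For (2), choose $\nu$ with $N_\nu\leq|k|^{3/2}<N_{\nu+1}$. Since $N_{\nu+1}\leq7N_\nu^6$, we have $|k|\leq4N_\nu^4$, so that $8|k-N_\nu|\leq40N_\nu^4\leq N_\nu^6$. Hence
\[
\|k\sqrt2-\beta\|\geq\frac1{4|k-N_\nu|}-N_\nu^{-6}\geq\frac1{8|k-N_\nu|}\geq\frac1{16|k|^{3/2}}.\qedhere
\]
\end{proof}

We write the points of $\C^n$ as
\[
x=(r,\lambda,y),\qquad y=(w,z),\qquad w=(u,v),
\]
with $r,\lambda,u\in\C$, $v\in\C^{n-5}$ and $z=(z_1,z_2)\in\C^2$. Fix a unit vector $v_0\in\C^{n-5}$. The following objects depend on $r\neq0$, which we omit from the notation:
\begin{gather*}
\sigma(u,v)=(u+r^2,\omega v),\qquad S_a(w,z)=(\sigma w,R_az),\\
w_0=(0,r^2v_0),\qquad w_1=(r,\eta r^2v_0),\qquad q(z)=r^{-5}(z_1^2,z_2^2).
\end{gather*}
For $a\in\T$ the map $S_a$ is an isometry. We define four maps of $y$, with values in the same space, by
\[
\begin{array}{lcccccc}
g_1^a(y)=(&\sigma w,&R_az,&q(z),&0,&0,&0\,),\\
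g_2^a(y)=(&w,&z,&0,&0,&0,&0\,),\\
g_3^a(y)=(&w-w_1,&z,&q(z),&rz,&0,&1\,),\\
g_4^a(y)=(&0,&z,&0,&0,&w-w_0,&1\,).
\end{array}
\]
Put
\begin{align*}
D_a(y,y')&=|S_ay-y'|+|z|^2/|r|^5,\\
D^*(y,y')&=|w-w_1|+|w'-w_0|+|z-z'|+|r||z|+|z|^2/|r|^5.
\end{align*}
For $a\in\T$ and $0<|r|\leq1$, the definitions give
\begin{equation}\label{table}
\begin{aligned}
|g_1^a(y)-g_2^a(y')|&\asymp D_a(y,y'),\\
|g_3^a(y)-g_4^a(y')|&\asymp D^*(y,y'),\\
|g_i^a(y)-g_i^a(y')|&\asymp|y-y'|+|q(z)-q(z')| &&\text{for } i=1,3,\\
|g_i^a(y)-g_i^a(y')|&=|y-y'| &&\text{for } i=2,4,\\
|g_i^a(y)-g_j^a(y')|&\geq1 &&\text{for } i\leq2<j.
\end{aligned}
\end{equation}

Let $\zeta_1,\dots,\zeta_4$ be the roots of $P(\mu)=\mu^4-1$, and let $L_1,\dots,L_4$ be the cubic polynomials with $L_j(\zeta_i)=\delta_{ij}$. With $\mu=\lambda/r^{10}$, put
\[
E=P(\mu)\cdot(1,\mu,y),\qquad G_a=\sum_{j=1}^4L_j(\mu)\,g_j^a(y).
\]
Let $T(x)$ be the vector of all monomials of degrees $105$ and $106$ in $x$. We define
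\begin{equation}\label{Phi}
\Phi_a(x)=\bigl(r,\ r^{50}E,\ r^{95}G_a,\ T(x)\bigr).
\end{equation}
Here $r^{50}E=(\lambda^4-r^{40})(r^{10},\lambda,r^{10}y)$, and $r^{95}G_a$ is a polynomial divisible by $r^{60}$. So $\Phi_a$ is a polynomial map of degree $106$ from $\C^n$ to some $\C^M$. All its components except the first are $O(|x|^2)$ near $0$, and its restriction to $\{r=0\}$ does not depend on $a$. Where $x_i\neq0$, the point $x$ is recovered from $T(x)$ by $x_j=(x_i^{105}x_j)/x_i^{105}$. Hence $T$ and $\Phi_a$ are injective, and they are immersions outside the origin. They are also proper. For $a\in\T$ we obtain a metric on $\C^n$,
\[
d_a(x,x')=|\Phi_a(x)-\Phi_a(x')|.
\]

\begin{lem}\label{proj}
There is a linear map $\pi:\C^M\to\C^{2n+1}$ such that $|\pi\Phi_a(x)-\pi\Phi_a(x')|\asymp d_a(x,x')$ for all $a\in\T$ and $x,x'\in\C^n$.
\end{lem}

\begin{proof}
The complex lines spanned by the vectors $\Phi_a(x)-\Phi_a(x')$, with $a\in\T$ and $x\neq x'$, form a semialgebraic subset of $\mathbb P^{M-1}(\C)$. Its closure $\Sigma$ has real dimension at most $4n+1$. The linear maps vanishing on a given line form a subspace of real codimension $4n+2$. So a generic $\pi$ vanishes on no line of $\Sigma$, and the estimate follows because $\Sigma$ is compact.
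\end{proof}

Our family is
\[
F_a=(a\,\pi\circ\Phi_a,\ 0):\C^n\longrightarrow\C^{2n+1}\times\C^{p-2n-1}.
\]
The factor $a$ makes it polynomial in $(a,x)$. From now on $a,b\in\T$.

\begin{lem}\label{two}
Let $h$ be a germ of bi-Lipschitz homeomorphism of $(\C^n,0)$. There is a germ of bi-Lipschitz homeomorphism $\psi$ with $\psi\circ F_a=F_b\circ h$ if and only if, near the origin,
\begin{equation}\label{both}
d_b(h(x),h(x'))\asymp d_a(x,x').
\end{equation}
\end{lem}

\begin{proof}
The condition is necessary by Lemma~\ref{proj}. For the converse we use a trick of Klee \cite{Kl}. Take a small closed ball $B$ centred at $0$. By \eqref{both} and Lemma~\ref{proj}, the map $\psi_0=F_b\circ h\circ F_a^{-1}$ is a bi-Lipschitz bijection between the subsets $F_a(B)$ and $F_b(h(B))$ of $\C^{2n+1}$. Extend $\psi_0$ and $\psi_0^{-1}$ to Lipschitz maps $f_1$ and $f_2$ of $\C^{2n+1}$ into itself. The maps
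\[
(\xi,\xi')\mapsto(\xi,\xi'+f_1(\xi)),\qquad(\xi,\xi')\mapsto(\xi',\xi-f_2(\xi'))
\]
are bi-Lipschitz homeomorphisms of $\C^{4n+2}$. The first followed by the second sends $(\xi,0)$ to $(\psi_0(\xi),0)$ for $\xi\in F_a(B)$. We take for $\psi$ the product of this composition with the identity of $\C^{p-4n-2}$.
\end{proof}

It remains to describe the metric $d_a$. We work in
\[
U=\{|r|\leq1/2,\ |(\lambda,y)|\leq1/2\}.
\]
For $x=(r,\lambda,y)$ and $x'=(r',\lambda',y')$ in $U$, put $x''=(r,\lambda',y')$. Since $r$ is a component of $\Phi_a$ and $\Phi_a$ is Lipschitz on $U$, we have
\begin{equation}\label{samer}
|x'-x''|+d_a(x,x'')\lesssim d_a(x,x').
\end{equation}
So it is enough to consider points with the same first coordinate. We say that a point with $r\neq0$ is \emph{on sheet $j$} if $|\mu-\zeta_j|\leq1/4$.

\begin{lem}\label{metric}
Let $x,x'\in U$ have the same first coordinate $r\neq0$.
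\begin{itemize}
\item[(1)] If $x$ is on sheet $i$ and $x'$ is on sheet $j$, then
\[
d_a(x,x')\asymp|r|^{50}|\Delta E|+|r|^{95}|g_i^a(y)-g_j^a(y')|+|\Delta T|.
\]
\item[(2)] If one of the two points is on no sheet, then
\[
d_a(x,x')\asymp|r|^{50}|\Delta E|+|\Delta T|\gtrsim|r|^{60}|x-x'|.
\]
\end{itemize}
\end{lem}

\begin{proof}
Put $X=(\mu,y)$ and $X'=(\mu',y')$. The identity $P(\mu)\Delta X=\Delta(PX)-(\Delta P)X'$ gives
\begin{equation}\label{key}
|\Delta P|+|P(\mu)||\Delta X|\leq(2+|X'|)|\Delta E|.
\end{equation}
The same holds with the two points exchanged.

(1) On sheet $i$ we have $G_a-g_i^a=P(\mu)Q_i(X)$, where
\[
Q_i(X)=\sum_l\frac{L_l(\mu)-\delta_{il}}{P(\mu)}\,g_l^a(y).
\]
The fractions are holomorphic on the disc $|\mu-\zeta_i|\leq1/4$. So $Q_i$ and its first derivatives in $X$ are $O(|r|^{-5})$ there. We claim that
\[
|P(\mu)Q_i(X)-P(\mu')Q_j(X')|\lesssim|r|^{-5}|\Delta E|.
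\]
If $i=j$, this follows from \eqref{key}, because $X'$ is bounded. If $i\neq j$, then $|\Delta X|\geq1/2$, and \eqref{key} gives $|P(\mu)|+|P(\mu')|\lesssim|\Delta E|$, which proves the claim again. Thus $r^{95}\Delta G_a$ differs from $r^{95}(g_i^a(y)-g_j^a(y'))$ by $O(|r|^{50}|\Delta E|)$, and (1) follows.

(2) Say that $x$ is on no sheet. Then $|P(\mu)|\geq4^{-4}$. Since $|X'|\lesssim|r|^{-10}$, \eqref{key} gives
\[
|x-x'|\leq|\Delta X|\lesssim|r|^{-10}|\Delta E|.
\]
On the convex set $\{|\mu|\leq|r|^{-10},\ |y|\leq1\}$ the derivatives of $G_a$ in $X$ are $O(|r|^{-35})$. Hence $|r|^{95}|\Delta G_a|\lesssim|r|^{50}|\Delta E|$, and (2) follows.
\end{proof}

\subsection{Construction of equivalences}
Consider the subgroup
\[
\mathcal G=\{c\in\T:\ \sup_\nu N_\nu|c^{N_\nu}-1|<\infty\}.
\]

\begin{thm}\label{suff}
If $b/a\in\mathcal G$, then $F_a\sim F_b$.
\end{thm}

We first construct the homeomorphism of the source.

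\begin{lem}\label{gauge}
Assume that $b/a\in\mathcal G$. There are $r_0\in(0,1/2]$ and a bi-Lipschitz homeomorphism $h(r,\lambda,y)=(r,\lambda,h_r(y))$ of the set $\{|r|\leq r_0,\ |w|\leq2\}$ such that:
\begin{itemize}
\item[(1)] $h_r(w,z)=(w,\tilde z)$ with $|\tilde z|=|z|$, and $\tilde z=z$ if $|z|\geq|r|^5$;
\item[(2)] $|h_r(S_ay)-S_bh_r(y)|\lesssim|z|^2/|r|^5$ for $r\neq0$ and $|w|\leq1$;
\item[(3)] for $r\neq0$ we have $h_r(w_0,z)=(w_0,z)$ and
\[
|h_r(w_1,z)-(w_1,z)|\lesssim|r||z|+|z|^2/|r|^5.
\]
\end{itemize}
\end{lem}

\begin{proof}
Choose a smooth map $H:[0,1]\times\T\to SU(2)$ with
\[
H(0,\theta)=I,\qquad H(1,\theta)=R_\theta,\qquad H(s,1)=I.
\]
For example, we can take the usual commutator $A_\theta B_sA_\theta^{-1}B_s^{-1}$, where $A_\theta=\operatorname{diag}(\theta,1)$ and $B_s$ is the real rotation matrix of angle $\pi s/2$.

Fix arguments of $a$ and $b$. They define $a^t$, $b^t$ and $c^t=b^t/a^t$ for real $t$. Let $\mathcal O=\{(k,\omega^kv_0):k\in\Z\}$. For $r\neq0$ put
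\begin{gather*}
t=\operatorname{Re}(u/r^2),\qquad\ell=\operatorname{Re}(1/r),\\
\chi=\min\{1,\ |r|^{-2}\operatorname{dist}(w/r^2,\mathcal O)\},\qquad\rho=\max\{0,\ 1-|z|/|r|^5\},
\end{gather*}
and define
\[
\Gamma=H(\rho,c^t)\,R_{a^t}\,H(\rho\chi,c^{-\ell})\,R_{a^t}^{-1}\in SU(2),\qquad h_r(w,z)=(w,\Gamma z).
\]
Let $h_0$ be the identity. Property (1) is clear. Since $\Gamma$ depends on $z$ only through $|z|$, the inverse of $h$ is obtained by replacing $\Gamma$ with $\Gamma^{-1}$.

On $\{0<|r|\leq1,\ |w|\leq2\}$, the functions $t,\ell,\chi,\rho$ have local Lipschitz constants $O(|r|^{-5})$ with respect to all the variables. The same is therefore true of $\Gamma^{\pm1}$. As $\Gamma=I$ for $|z|\geq|r|^5$, the maps $\Gamma^{\pm1}z$ have bounded local Lipschitz constants. They extend continuously by $z$ to $\{r=0\}$, because $|\Gamma^{\pm1}z-z|\leq2|r|^5$. The domain is convex, so $h$ is bi-Lipschitz.

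Let $\gamma(w)$ be the matrix obtained by putting $\rho=1$ in $\Gamma$, that is,
\[
\gamma(w)=R_{b^t}\,H(\chi,c^{-\ell})\,R_{a^t}^{-1}.
\]
Since $H$ is Lipschitz,
\begin{equation}\label{cut}
|\Gamma z-\gamma(w)z|\lesssim(1-\rho)|z|\leq|z|^2/|r|^5.
\end{equation}
Replacing $w$ by $\sigma w$ leaves $\chi$ unchanged and increases $t$ by $1$. Hence $\gamma(\sigma w)R_a=R_b\gamma(w)$. Together with \eqref{cut}, this proves (2).

At $w_0$ we have $t=\chi=0$, so $\Gamma=I$. At $w_1$ we have $t=\ell$, and by \eqref{cut} it is enough to show that $\gamma(w_1)=I+O(|r|)$. There are two cases.
\begin{itemize}
\item If $\chi=1$, then $\gamma(w_1)=R_{b^\ell}R_{c^{-\ell}}R_{a^\ell}^{-1}=I$.
\item If $\chi<1$, there is $k\in\Z$ with $|1/r-k|<|r|^2$ and $|\omega^k-\eta|<|r|^2$. Then $|k|\asymp1/|r|$, and for $r_0$ small enough Lemma~\ref{dioph}(2) forces $k=N_\nu$ for some $\nu$. Since $b/a\in\mathcal G$, we get $c^\ell=c^{N_\nu}+O(|r|^2)=1+O(|r|)$. So both $H(\chi,c^{-\ell})$ and $R_{b^\ell}R_{a^\ell}^{-1}$ are $I+O(|r|)$.
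\end{itemize}
This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suff}]
We check \eqref{both} for the map $h$ of Lemma~\ref{gauge}, on $U\cap\{|r|\leq r_0\}$. Since $h$ is bi-Lipschitz and preserves $|z|$, its inverse also has properties (1)--(3), with $a$ and $b$ exchanged. So it is enough to deduce from these properties that
\[
d_b(h(x),h(x'))\lesssim d_a(x,x').
\]
By \eqref{samer}, and because $\Phi_b\circ h$ is Lipschitz, we may assume that $x$ and $x'$ have the same first coordinate $r$. If $r=0$ the two sides are equal. If $r\neq0$, then $h$ does not change $\mu$, so the pairs $(x,x')$ and $(h(x),h(x'))$ are in the same case of Lemma~\ref{metric}. We treat the terms of that lemma one at a time.

\emph{The term $E$.} As $|y'|\leq1$, we have
\[
|\Delta E|\asymp|\Delta P|+|\Delta(\mu P)|+|P(\mu)||y-y'|.
\]
So $|\Delta(E\circ h)|\lesssim|\Delta E|$.

\emph{The term $T$.} We may assume that $|x|\geq|x'|$. Note that $h$ preserves norms, and that $T$ has Lipschitz constant $O(|x|^{104})$ on the ball of radius $|x|$. The monomials of degree $105$ define a homogeneous immersion of $\C^n\setminus\{0\}$. So there is $\delta>0$ such that, for $|x-x'|\leq\delta|x|$,
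\[
|\Delta(T\circ h)|\lesssim|x|^{104}|x-x'|\lesssim|\Delta T|.
\]
For $|x-x'|\geq\delta|x|$, compactness and the injectivity of $T$ give
\[
|\Delta T|\geq|x|^{106}\,\bigl|T(x/|x|)-T(x'/|x|)\bigr|\gtrsim|x|^{106}.
\]
On the other hand $h$ moves both points by at most $2|r|^5$, so it changes $\Delta T$ by $O(|x|^{109})$. In both cases $|\Delta(T\circ h)|\lesssim|\Delta T|$.

\emph{The terms $g_i$.} We must show that
\[
|g_i^b(h_ry)-g_j^b(h_ry')|\lesssim|g_i^a(y)-g_j^a(y')|.
\]
By symmetry we may take $i\leq j$, and we use \eqref{table}.
\begin{itemize}
\item $(i,j)=(1,2)$. By (1) and (2),
\[
D_b(h_ry,h_ry')\lesssim|h_r(S_ay)-h_r(y')|+|z|^2/|r|^5\lesssim D_a(y,y').
\]
\item $(i,j)=(3,4)$. The map $h_r-\mathrm{id}$ is Lipschitz, so (3) gives
\[
|h_ry-y|\lesssim|w-w_1|+|r||z|+|z|^2/|r|^5,\qquad|h_ry'-y'|\lesssim|w'-w_0|.
\]
With (1), this gives $D^*(h_ry,h_ry')\lesssim D^*(y,y')$.
\item $i=j$. The map $y\mapsto q(\tilde z)-q(z)$ vanishes for $|z|\geq|r|^5$, and $q$ is $2$-Lipschitz on $\{|z|\leq|r|^5\}$. So this map is Lipschitz uniformly in $r$, and the estimate follows.
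\item $i\leq2<j$. The right-hand side is at least $1$, and $g_l^b(h_ry)-g_l^a(y)=O(1)$ for all $l$ and $|y|\leq1$.
\end{itemize}
Hence \eqref{both} holds, and Lemma~\ref{two} gives $F_a\sim F_b$.
\end{proof}

\subsection{The obstruction to equivalence}\label{obstruction}

\begin{thm}\label{nec}
If $F_a\sim F_b$, there is $C>0$ such that for every $\nu$ there is an integer $m$ with
\[
|m|\leq C\qquad\text{and}\qquad|b^{N_\nu}-a^{mN_\nu}|\leq C/N_\nu.
\]
\end{thm}

Throughout this subsection, $h$ is an arbitrary germ of bi-Lipschitz homeomorphism satisfying \eqref{both}. We first show that it approximately conjugates $S_a$ to $S_b$ or to $S_b^{-1}$.

For $K\geq1$, we say that $y$ is \emph{$K$-admissible} for $r$ if
\[
|u|\leq K|r|,\qquad|v|\leq K|r|^2,\qquad|z|\leq K|r|^7.
\]
The constants below may depend on $h$ and $K$, and $r\in\C\setminus\{0\}$ is assumed small enough in terms of $h$ and $K$. For an admissible point we have
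\begin{equation}\label{move}
|r|^2\leq|S_a^{\pm1}y-y|\lesssim|r|^2.
\end{equation}

Let $\hat r$ be the first coordinate of $h(r,0,0)$, and let $\hat y=(\hat u,\hat v,\hat z)$ be the $y$-coordinate of $h(r,0,y)$. When $S_b$, $D_b$ or $D^*$ is applied to points with a hat, it is formed with $\hat r$ in place of $r$. Taking $x=(r,0,0)$ and $x'=0$ in \eqref{both}, we get $|\hat r|+O(|r|^2)\asymp|r|$, and so $|\hat r|\asymp|r|$. If $y$ is admissible and $|\lambda|\leq|r|^{10}$, then $d_a((r,\lambda,y),(r,0,0))\lesssim|r|^{50}$ by \eqref{Phi}. Therefore
\begin{equation}\label{first}
\text{the first coordinate of } h(r,\lambda,y)\text{ is }\hat r+O(|r|^{50}).
\end{equation}

\begin{lem}\label{jump}
Let $y,y'$ be $K$-admissible, with $|y-y'|\geq|r|^2$. Put
\[
\varepsilon=\min\{D_a(y,y'),D^*(y,y')\}+|r|^{10},
\]
and assume that $\varepsilon\leq K|r|^8$. Then:
\begin{itemize}
\item[(1)] $h(r,0,y)=(\hat r,0,\hat y)+O(|r|^{10})$, and the same holds for $y'$;
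\item[(2)] one of $D_b(\hat y,\hat y')$, $D_b(\hat y',\hat y)$, $D^*(\hat y,\hat y')$, $D^*(\hat y',\hat y)$ is $O(\varepsilon)$.
\end{itemize}
\end{lem}

\begin{proof}
Take $(i,j)=(1,2)$ if the minimum is $D_a(y,y')$, and $(i,j)=(3,4)$ otherwise. Put $x=(r,\zeta_ir^{10},y)$ and $x'=(r,\zeta_jr^{10},y')$. At these two points $E$ vanishes, $G_a$ takes the values $g_i^a(y)$ and $g_j^a(y')$, and $T=O(|r|^{105})$. So $d_a(x,x')\lesssim|r|^{95}\varepsilon$.

Write $h(x)=(r_1,\lambda_1,y_1)$ and $h(x')=(r_2,\lambda_2,y_2)$, and put $x^*=(r_1,\lambda_2,y_2)$. By \eqref{both}, \eqref{samer} and \eqref{first},
\[
d_b(h(x),x^*)\lesssim|r|^{95}\varepsilon,\qquad|h(x)-x^*|\gtrsim|r|^2,\qquad|r_1|\asymp|r|.
\]
Case (2) of Lemma~\ref{metric} would give $d_b(h(x),x^*)\gtrsim|r|^{62}$, which is impossible for small $r$. So $h(x)$ and $x^*$ are on sheets, say $i'$ and $j'$. In particular $\lambda_1$ and $\lambda_2$ are $O(|r|^{10})$. With \eqref{first}, and since $h$ is Lipschitz, this proves (1). It also shows that $|y_1-y_2|\gtrsim|r|^2$.

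Case (1) of Lemma~\ref{metric} gives $|g_{i'}^b(y_1)-g_{j'}^b(y_2)|\lesssim\varepsilon$, the maps being formed with $r_1$. Since $\varepsilon\lesssim|r|^8$, the last three lines of \eqref{table} show that $\{i',j'\}$ is $\{1,2\}$ or $\{3,4\}$. So (2) holds with $(r_1,y_1,y_2)$ in place of $(\hat r,\hat y,\hat y')$. These two triples differ by $O(|r|^{10})$. Passing from one to the other changes $D_b$ and $D^*$ at most by a bounded factor and an added $O(|r|^{10})$. This proves (2).
\end{proof}

\begin{lem}\label{step}
Let $y$ be $K$-admissible. Then:
\begin{itemize}
\item[(1)] there is a unique sign $s(y)=\pm1$ such that $\widehat{S_ay}=S_b^{s(y)}\hat y+O(|r|^9)$;
\item[(2)] $s(S_ay)=s(y)$, and $s(y')=s(y)$ if $y'$ is $K$-admissible and $|y-y'|\leq2|r|^7$;
\item[(3)] $\hat y$ is $K'$-admissible for $\hat r$, where $K'$ depends only on $h$ and $K$;
\item[(4)] $|\hat z|^2+|r|^{15}\asymp|z|^2+|r|^{15}$.
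\end{itemize}
\end{lem}

\begin{proof}
We apply Lemma~\ref{jump} to $y$ and $y'=S_ay$, with $K+1$ in place of $K$. Here
\[
\varepsilon\leq|z|^2/|r|^5+|r|^{10}\lesssim|r|^9.
\]
By \eqref{move} we have $|\hat y-\hat y'|\lesssim|r|^2$. If $D^*(\hat y,\hat y')$ or $D^*(\hat y',\hat y)$ were $O(\varepsilon)$, the $u$-coordinates of the two points would differ by $\pm\hat r+O(\varepsilon)$, a contradiction. So $D_b(\hat y,\hat y')$ or $D_b(\hat y',\hat y)$ is $O(\varepsilon)$. As $S_b$ is an isometry, this gives the formula in (1). The sign is determined by
\[
\hat u'-\hat u=s(y)\hat r^2+O(|r|^9).
\]
So it is unique, and it does not change when $y$ moves by at most $2|r|^7$. If $s(S_ay)=-s(y)$, then $\widehat{S_a^2y}=\hat y+O(|r|^9)$. By Lemma~\ref{jump}(1) the images under $h$ of $(r,0,S_a^2y)$ and $(r,0,y)$ are then at distance $O(|r|^9)$, although $|S_a^2y-y|\geq2|r|^2$. This contradiction proves (2).

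The last term of $D_b$ shows that one of $|\hat z|^2$ and $|\hat z'|^2$ is $O(|r|^5\varepsilon)$. Since $|\hat z'|=|\hat z|+O(|r|^9)$, we get in both cases
\begin{equation}\label{half}
|\hat z|^2\lesssim|z|^2+|r|^{15}.
\end{equation}
Moreover $|\hat u|\leq|h(r,0,y)|\lesssim|r|$ and $|\omega-1||\hat v|\leq|S_b^{s(y)}\hat y-\hat y|\lesssim|r|^2$. This proves (3).

By (3), we can apply \eqref{half} to $h^{-1}$ and to the point $\hat y$ at the scale $\hat r$. By Lemma~\ref{jump}(1), we have $h^{-1}(\hat r,0,\hat y)=(r,0,y)+O(|r|^{10})$. Hence $|z|^2\lesssim|\hat z|^2+|r|^{15}$, which proves (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nec}]
By Lemma~\ref{two} there is $h$ satisfying \eqref{both}. After enlarging $C$, it is enough to treat large $\nu$. Put $N=N_\nu$ and $r=1/N$. For $\theta\in\T$ let
\[
y_\theta=(w_0,(r^7\theta,0)),\qquad\phi(\theta)=r^{-7}\hat z_\theta,
\]
where $\hat z_\theta$ is the $z$-coordinate of $\hat y_\theta$. The Lipschitz constant of $\phi:\T\to\C^2$ is $O(1)$, and $|\phi|\asymp1$ by Lemma~\ref{step}(4).

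The points $S_a^ky_\theta$, $0\leq k\leq N$, are $1$-admissible. By Lemma~\ref{step}(2) they all have the same sign $s$, which does not depend on $\theta$. Put
\[
y^*=S_a^Ny_\theta=\bigl((r,\omega^Nr^2v_0),(r^7a^N\theta,0)\bigr).
\]
As $S_b$ is an isometry, the $N$ errors in Lemma~\ref{step}(1) add up, and we obtain
\begin{equation}\label{orbit}
\hat y^*=S_b^{sN}\hat y_\theta+O(r^8).
\end{equation}

Now put $y'=y_{a^N\theta}$. We have $|y^*-y'|\geq r$, and by Lemma~\ref{dioph}(1),
\[
D^*(y^*,y')=r^2|\omega^N-\eta|+r^8+r^9\leq9r^8.
\]
So Lemma~\ref{jump} applies to this pair, with $K=10$. By its first part, $|\hat y^*-\hat y'|\gtrsim r$. By Lemma~\ref{step}(3) and \eqref{move}, $S_b$ moves these two points by only $O(r^2)$. Hence the small quantity in Lemma~\ref{jump}(2) is one of the two values of $D^*$. In particular, the $z$-coordinates of $\hat y^*$ and $\hat y'$ differ by $O(r^8)$. Together with \eqref{orbit}, this gives
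\begin{equation}\label{holonomy}
\phi(a^N\theta)=R_b^{sN}\phi(\theta)+O(1/N)\qquad\text{for all }\theta\in\T.
\end{equation}

Let $\phi_m\in\C^2$ be the Fourier coefficients of $\phi$. By Parseval's identity,
\[
\sum_m|\phi_m|^2\gtrsim1\qquad\text{and}\qquad\sum_mm^2|\phi_m|^2\lesssim1.
\]
So there is $m=O(1)$ such that one of the two coordinates of $\phi_m$ has modulus $\gtrsim1$. By \eqref{holonomy} we have $a^{mN}\phi_m=R_b^{sN}\phi_m+O(1/N)$. In that coordinate this reads $a^{mN}=b^{\pm N}+O(1/N)$. Changing the sign of $m$ if necessary, we obtain the theorem.
\end{proof}

\subsection{End of the proof}

\begin{lem}\label{digits}
For every real sequence $(\theta_\nu)$ there is $\xi\in\R$ such that $\|N_\nu\xi-\theta_\nu\|\leq1/N_\nu$ for all $\nu$. If each $\theta_\nu$ ranges over a finite set, $\xi$ can be chosen to depend continuously on the sequence.
\end{lem}

\begin{proof}
Put $\xi_0=0$, and let $\xi_\nu$ be the least number $\geq\xi_{\nu-1}$ with $N_\nu\xi_\nu\equiv\theta_\nu$ modulo $1$. Then $\xi_\nu-\xi_{\nu-1}<1/N_\nu$. So the limit $\xi$ exists, and $0\leq\xi-\xi_\nu\leq2/N_{\nu+1}\leq N_\nu^{-6}$. Both claims follow, since $\xi_\nu$ depends only on $\theta_1,\dots,\theta_\nu$.
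\end{proof}

Different sequences with $\theta_\nu\in\{0,3/N_\nu\}$ give different elements $\e(\xi)$ of $\mathcal G$. So $\mathcal G$ has the cardinality of the continuum. Being an infinite subgroup, it is dense in $\T$.

\begin{proof}[Proof of Theorem~\ref{main}]
(1) By Lemma~\ref{proj}, $F_a$ is proper, injective and an immersion outside $0$, because $\Phi_a$ is. An injective immersion is stable, so the germ is finitely determined by the Mather--Gaffney criterion: a holomorphic germ is finitely $\mathcal A$-determined if it has a representative which is stable outside the origin \cite[Theorem 2.1]{Wa}. Next, view a closed ball $B\subset\C^n$ as a subset of $\C^{2n+1}$, and apply the construction of Lemma~\ref{two} to the homeomorphism $F_a:B\to F_a(B)$, with continuous extensions instead of Lipschitz ones. We get a homeomorphism of $\C^p$ which carries the linear inclusion to $F_a$.

(2) The sets $F_a(\C^n)$, $a\in\T$, form a semialgebraic family. Such a family has a Lipschitz stratification compatible with $\T\times\{0\}$, and it is locally bi-Lipschitz trivial along the strata \cite{Pa}. So there is an open arc of $\T$ over which all the germs $(F_a(\C^n),0)$ are ambient bi-Lipschitz equivalent. Every coset of $\mathcal G$ meets this arc, and (2) follows from Theorem~\ref{suff}.

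(3) For an integer $L\geq1$, consider the pairs $(a,b)$ for which there is a map $h$ from the closed ball of radius $1/L$ to $\C^n$ such that $h(0)=0$ and $h$ is $L$-bi-Lipschitz, both for the Euclidean metric and from $d_a$ to $d_b$. These pairs form a compact set, by the Arzel\`a--Ascoli theorem. By invariance of domain, such an $h$ is a germ of homeomorphism. So by Lemma~\ref{two} our relation is the union of these compact sets, and it is $K_\sigma$.

It remains to reduce the relation of Theorem~\ref{rosendal} to ours. To a sequence $(k_\nu)$ with $0\leq k_\nu<\nu$, we associate the numbers
\[
\theta_\nu=\sqrt2+k_\nu/N_\nu
\]
and the parameter $a=\e(\xi)$ given by Lemma~\ref{digits}. This assignment is continuous. Let $\theta'_\nu$ and $b$ be associated with a second sequence $(k'_\nu)$.

If $k_\nu-k'_\nu$ is bounded, then $b/a\in\mathcal G$, and $F_a\sim F_b$ by Theorem~\ref{suff}.

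Conversely, assume that $F_a\sim F_b$. Theorem~\ref{nec} gives a bounded sequence of integers $m_\nu$ such that
\[
\|m_\nu\theta_\nu-\theta'_\nu\|\lesssim1/N_\nu.
\]
Both $\theta_\nu$ and $\theta'_\nu$ tend to $\sqrt2$, so $\|(m_\nu-1)\sqrt2\|\to0$. Since $m_\nu$ is bounded, $m_\nu=1$ for large $\nu$. For such $\nu$ we get $\|(k_\nu-k'_\nu)/N_\nu\|\lesssim1/N_\nu$. As $|k_\nu-k'_\nu|<\nu\leq N_\nu/2$, the sequence $k_\nu-k'_\nu$ is bounded.
\end{proof}

\begin{rmk}\leavevmode
\begin{itemize}
\item[(i)] Forgetting the complex structure, we obtain a universal family of real polynomial germs $(\R^{12},0)\to(\R^{52},0)$.
\item[(ii)] We can write $F_a=F^{(0)}+aF^{(1)}+a^2F^{(2)}$. So all the $F_a$ are injective linear projections of one smooth algebraic variety, the graph of $(F^{(0)},F^{(1)},F^{(2)})$. The variety and its projected images have no Lipschitz moduli, while the projections themselves cannot be classified.
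\end{itemize}
\end{rmk}

\begin{question}
We have not tried to minimize $n$, $p$ or the degree. For which pairs $(n,p)$ is the bi-Lipschitz equivalence of polynomial germs universal?
\end{question}

\begin{question}
Consider a family of \emph{sets} definable in an o-minimal structure which is not polynomially bounded, so that regular projections may fail to exist \cite{Ou}. Is the bi-Lipschitz equivalence of its members always a definable relation?
\end{question}

\section{Non-existence of invariants and of definable equivalences}\label{applications}

By an \emph{invariant} we mean a map on $\T$ which takes the same value at $a$ and $b$ whenever $F_a\sim F_b$. Any bi-Lipschitz invariant of map germs restricts to such a map.

\begin{thm}\label{noinv}\leavevmode
\begin{itemize}
\item[(1)] There is a Borel map $Z\mapsto a(Z)$ from compact metric spaces to $\T$ such that $Z$ and $Z'$ are bi-Lipschitz homeomorphic if and only if $F_{a(Z)}\sim F_{a(Z')}$.
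\item[(2)] The relation $F_a\sim F_b$ is not Borel reducible to the orbit relation of any Borel action of a Polish group. In particular, the germs $F_a$ cannot be classified in a Borel way by sequences of numbers, or by countable structures up to isomorphism.
\item[(3)] Every equivalence class is dense in $\T$, has the cardinality of the continuum, and has Lebesgue measure zero.
\item[(4)] Every measurable invariant with values in a Polish space is constant almost everywhere. Every invariant $\T\to\R^k$ definable in an o-minimal structure is constant.
\end{itemize}
\end{thm}

\begin{proof}
Statements (1) and (2) follow from Theorem~\ref{main}, together with Theorems~\ref{rosendal} and~\ref{KL}. Note that equality of sequences is the orbit relation of the trivial group, and that isomorphism of countable structures is an orbit relation of the group of permutations of $\mathbb N$.

(3) The class of $a$ contains $a\mathcal G$, which gives the first two claims. For fixed $a$, $C$ and $\nu$, the set of $b$ satisfying the conclusion of Theorem~\ref{nec} has measure $O(1/N_\nu)$, because $b\mapsto b^{N_\nu}$ preserves the measure of $\T$. So the set of $b$ satisfying it for every $\nu$ has measure zero. The class of $a$ lies in the union of these sets over the integers $C$.

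(4) If a measurable subset of $\T$ is invariant under the dense subgroup $\mathcal G$, all the nonconstant Fourier coefficients of its characteristic function vanish. So either the set or its complement has measure zero. Applying this to the preimages of the members of a countable base, we get the first claim. Each nonempty fibre of a definable invariant is a dense definable subset of $\T$, so its complement is finite. There is therefore only one such fibre.
\end{proof}

The homeomorphisms of Lemma~\ref{gauge} oscillate near the origin. Our last result shows that this cannot be avoided.

\begin{thm}
Suppose that $\psi\circ F_a=F_b\circ h$, where $h$ and $\psi$ are germs of bi-Lipschitz homeomorphisms and $h$ is definable in some o-minimal structure. Then $b=\omega^la^m$ for some $l,m\in\Z$.

Consequently, for every $a\in\T$ there are continuum many $b\in\T$ such that $F_a\sim F_b$, but no o-minimal structure contains a bi-Lipschitz equivalence between $F_a$ and $F_b$.
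\end{thm}

\begin{proof}
We use the notation of Subsection~\ref{obstruction}, with $r>0$ small. For $t\in\R$ and $\theta=(\theta_1,\theta_2)\in\T^2$, put
\[
y=(r^2t,\ r^2\theta_1v_0,\ (r^7\theta_2,0)),\qquad\phi_r(t,\theta)=r^{-7}\hat z.
\]
The map $\phi_r(t,\theta)$ is definable in $(r,t,\theta)$. For $|t|\leq1/r$ the point $y$ is $1$-admissible, so $|\phi_r|\asymp1$ by Lemma~\ref{step}(4). By o-minimality, the limit
\[
\phi(\theta)=\lim_{t\to+\infty}\ \lim_{r\to0^+}\phi_r(t,\theta)
\]
exists for every $\theta$. It is a definable, hence measurable, map $\T^2\to\C^2$, and $|\phi|\asymp1$.

Let $\Theta=(\omega,a)\in\T^2$. The map $S_a$ corresponds to $(t,\theta)\mapsto(t+1,\Theta\theta)$. By Lemma~\ref{step}(1) and (2), there is a sign $s$ such that
\[
\widehat{S_ay}=S_b^{s}\hat y+O(r^9)\qquad\text{and}\qquad\widehat{S_a^{-1}y}=S_b^{-s}\hat y+O(r^9).
\]
Since $R_b+R_b^{-1}=(b+b^{-1})I$, adding the $z$-coordinates gives
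\[
\phi_r(t+1,\Theta\theta)+\phi_r(t-1,\Theta^{-1}\theta)=(b+b^{-1})\phi_r(t,\theta)+O(r^2).
\]
In the limit we obtain
\[
\phi(\Theta\theta)+\phi(\Theta^{-1}\theta)=(b+b^{-1})\phi(\theta).
\]
The map $\phi$ has a nonzero Fourier coefficient, of index $(l,m)$ say. For this index,
\[
\omega^la^m+\omega^{-l}a^{-m}=b+b^{-1},
\]
and so $b=(\omega^la^m)^{\pm1}$. This proves the first statement. It leaves only countably many values of $b$, so the second follows from Theorem~\ref{noinv}(3).
\end{proof}

\end{document}
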